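# Global critical behavior of Ising and Potts models with aperiodic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full critical renormalization flow of Ising and Potts ferromagnets on diamond hierarchical lattices, for all primitive two-letter substitutions of constant length and all coupling ratios. If the second eigenvalue of the substitution matrix is negative, Luck's criterion holds at every modulation strength, and relevant fluctuations lead to a unique two-cycle. If it is positive, there are no two-cycles and the criterion can fail. We replace it by a necessary and sufficient condition. For long rules on a lattice with $q$ branches, the least wandering exponent at which this condition can be violated tends to $1/q$, whereas Luck's threshold tends to $1$. Every nonuniform Ising class has a larger correlation-length exponent than the uniform model. For Potts models the exponent can be smaller.

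## 1. Introduction

Substitution sequences give a controlled way of breaking translation invariance in a ferromagnet. Their geometric fluctuations are measured by a wandering exponent $\omega$. Luck [1] argued that a layered modulation changes the critical behavior if $\omega>1-1/\nu_0$, where $\nu_0$ is the correlation-length exponent of the uniform system.

Pinho, Haddad and Salinas [2] examined this question for the Ising model on diamond lattices. They linearized the exact recursion relations at the uniform fixed point and proposed a relevance criterion, leaving open the possibility of counterexamples. The condition for linear instability was then derived exactly, for Potts models as well [3,4]. The closest work to ours is that of Haddad, Pinho and Salinas [5]; see also [6]. In a number of examples they located a two-cycle numerically. They concluded that irrelevant fluctuations preserve the uniform behavior at all couplings, while relevant ones produce a two-cycle with universal, weaker singularities. As far as we know, these global statements have not been proved. They need care, since perturbatively irrelevant modulations have been found to destroy criticality in XXZ chains when they are strong [7].

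Here we solve the global problem for two letters. We prove the two-cycle picture of [5] whenever the second eigenvalue is negative, which covers the whole family of [2]. For a positive eigenvalue we find a different classification, with counterexamples to the linear criterion. We also show that the singularity need not be weakened.

Section 2 introduces the model, constructs its critical curve, and relates the flow to critical exponents. Section 3 gives the exact condition for irrelevance (Theorem 1). Section 4 classifies the remaining cases (Theorem 2), measures the failure of the linear criterion (Theorem 3), and compares exponents (Theorem 4). Section 5 contains conclusions.

We borrow three general ideas: unordered invariant curves of monotone maps [8], Schwarzian and cross-ratio estimates from interval dynamics [9], and log-convexity of the Perron root [10]. The forms we need are proved below.

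## 2. Definition of the model

Consider a rule that replaces each of the letters $A,B$ by a word of length $b\ge2$. Let the word for $A$ contain $m$ letters $B$, and the word for $B$ contain $n$ letters $A$. The transposed substitution matrix is

$$R=\begin{pmatrix}b-m&m\\ n&b-n\end{pmatrix},$$

with eigenvalues $b$ and $\lambda=b-m-n$. The wandering exponent is $\omega=\ln|\lambda|/\ln b$. We assume that the rule is primitive and name the letters so that $m\le n$. Thus $B$ is not the more frequent letter, and $m,n,b-m\ge1$.

Start from a single bond $A$, whose ends we call the roots. At each generation, replace every bond by $q\ge2$ parallel branches of $b$ bonds, each branch labeled by the word for the old letter. The Hamiltonian is

$$\mathcal H=-\sum_{(i,j)}J_{ij}\,\delta_{\sigma_i,\sigma_j},\qquad \sigma_i\in\{1,\dots,Q\},$$

with $J_{ij}=J_A>0$ or $J_B>0$ according to the label. The Ising model is $Q=2$. Our analysis of the recursion holds for all real $Q\ge2$.

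Put $K_a=\beta J_a$ and $u_a=D(K_a)$, where

$$D(K)=\ln\frac{e^K+Q-1}{e^K-1}$$

is a decreasing involution of $(0,\infty)$. The variables $K$ add in parallel and the variables $u$ add in series. Decimation therefore gives the recursion of [2,4] in the form

$$(Tu)_a=F\big((Ru)_a\big),\qquad F(s)=D\big(qD(s)\big).$$

For $Q=2$, the variable $x_a$ of [2] is $e^{-u_a}$. We write

$$f=F',\qquad N=f'/f,\qquad \operatorname{sh}x=\sinh(|x|/2).$$

With the increasing function $V(s)=-1/D'(s)=(1-e^{-s})(e^s+Q-1)/Q$, we have

$$f=\frac{qV(F)}{V(s)},\qquad N=\frac{qV'(F)-V'(s)}{V(s)}.\tag{1}$$

The function $F$ is analytic at $0$, where $F(s)\sim Q^{1-q}s^q$. At infinity, $s-F(s)\to\ln q$ and $f\to1$.

**Lemma 1.**

(a) $sf(s)>F(s)$ for all $s>0$.

(b) There is $s_0\in(0,\infty]$ such that $N>0$ and $N'<N^2/2$ on $(0,s_0)$, while $N\le0$ and $f>1$ on $[s_0,\infty)$.

(c) For $s\ne s'$,
$$\sqrt{f(s)f(s')}<\frac{\operatorname{sh}(F(s)-F(s'))}{\operatorname{sh}(s-s')}.$$

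(d) For $s_1\le s_2<s_3\le s_4$, replacing each $s_i$ by $F(s_i)$ does not decrease
$$\frac{\operatorname{sh}(s_3-s_2)\operatorname{sh}(s_4-s_1)}{\operatorname{sh}(s_3-s_1)\operatorname{sh}(s_4-s_2)}.$$

*Proof.* (a) With $u=D(K)$, the function

$$E(K)=-\frac{KD'(K)}{D(K)}=\frac{K/(1-e^{-K})}{u/(1-e^{-u})}$$

is strictly increasing. For $K=D(s)$ we have $sf/F=E(qK)/E(K)>1$.

(b) The Schwarzian derivative of $D$ is $(D'^2-1)/2$. The chain rule for Schwarzians gives

$$2N'=N^2+X/V^2,\qquad X=(f^2-1)V^2-(q^2-1).$$

Suppose that $N\ge0$ and $X\ge0$ at some point. Then $f>1$ and $X'>0$ there. To the right of that point both $N$ and $X$ become positive, and both increase as long as they are positive. Hence $f$ increases forever, contradicting $f\to1$.

So $N\ge0$ implies $N'<N^2/2$. Since $N>0$ near $0$, it has at most one zero $s_0$. Beyond this zero, $f$ decreases to $1$.

(c) Since $e^{D(s)}$ is a Möbius function of $e^s$,

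$$D'(s)D'(s')\operatorname{sh}^2(s-s')=\operatorname{sh}^2(D(s)-D(s')).$$

Using this twice, we obtain

$$\frac{\operatorname{sh}(F(s)-F(s'))}{\operatorname{sh}(s-s')}=\sqrt{f(s)f(s')}\;e^{\chi(|D(s)-D(s')|)},\qquad \chi(x)=\ln\frac{\operatorname{sh}qx}{q\operatorname{sh}x}>0.$$

(d) Put $d_{ij}=|D(s_i)-D(s_j)|$. By the last identity, the logarithm of the ratio changes by $\chi(d_{23})+\chi(d_{14})-\chi(d_{13})-\chi(d_{24})$. The two pairs of arguments have equal sums, and the first pair contains the extremes. The change is nonnegative because $4\chi''=\operatorname{sh}^{-2}x-q^2\operatorname{sh}^{-2}qx>0$. ∎

By (a), $F(s)/s$ increases from $0$ to $1$. There is thus a unique $s^*>0$ with $bF(s^*)=s^*$. It gives the uniform fixed point $u_A=u_B=u^*=s^*/b$. The linearization there is $CR$, where $C=f(s^*)$, with eigenvalues $\Lambda_0=Cb>1$ and $C\lambda$. With $\nu_0=\ln b/\ln\Lambda_0$, the linear criterion for relevance [2–4] is

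$$C|\lambda|>1,\qquad\text{that is,}\qquad \omega>1-1/\nu_0.\tag{2}$$

Let $\mathcal F$ and $\mathcal P$ be the sets of points of $(0,\infty)^2$ whose coordinates both tend to $0$, respectively to $\infty$, under iteration. These are the ferromagnetic and paramagnetic phases. Let $\Gamma$ be the complement of their union. Inequalities between vectors are understood coordinatewise.

**Lemma 2.** For all $J_A,J_B>0$ there is a unique $\beta_c$ with $u(\beta_c)\in\Gamma$. Smaller $\beta$ give points of $\mathcal P$, and larger $\beta$ give points of $\mathcal F$.

The set $\Gamma$ is a strictly decreasing curve, parametrized by $z=\ln(u_B/u_A)\in\mathbb R$, and $z$ increases with $J_A/J_B$. On $\Gamma$, the map $T$ induces a continuous map $\tau(z)$ with $\tau(0)=0$, and $\tau^2$ has bounded range. This map is strictly increasing for $\lambda>0$, strictly decreasing for $\lambda<0$, and zero for $\lambda=0$.

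*Proof.* The map $T$ preserves order, and its second iterate has a positive Jacobian matrix. A point is in $\mathcal P$ exactly when some iterate has both coordinates above $u^*$, and in $\mathcal F$ exactly when some iterate has both below $u^*$. Both sets are therefore open, and $\min u\le u^*\le\max u$ on $\Gamma$.

Both coordinates of $T^2u$ are at least $F(F(\max u))$. Consequently $\max u$ is bounded on $\Gamma$, and $T^2\Gamma$ lies in a compact subset of $(0,\infty)^2$.

Suppose that distinct points $u\le u'$ lie in $\Gamma$. After two steps we have $u'\ge\theta u$ for some $\theta>1$. On the compact range of arguments that occurs, $sf/F\ge1+\eta$ for some $\eta>0$. Each further step therefore replaces $\theta$ by $\theta^{1+\eta}$, which contradicts compactness.

Thus every other point above a point of $\Gamma$ is in $\mathcal P$, and every other point below it is in $\mathcal F$. Each ray from the origin, and each curve $\beta\mapsto u(\beta)$, is totally ordered and joins the two phases. It meets $\Gamma$ exactly once. The intersection depends continuously on the ray because the phases are open. As $z$ increases, $u_A$ decreases and $u_B$ increases, so $J_A/J_B=D(u_A)/D(u_B)$ increases.

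The last assertion follows from $(Ru)_B-(Ru)_A=\lambda(u_B-u_A)$ and the injectivity of $T$ for $\lambda\ne0$. ∎

Every critical orbit of $T^2$ therefore converges to a fixed point $x$ of $T^2$. Denote the eigenvalues of the Jacobian $dT^2(x)$ by $\Lambda^2>\mu\ge0$. Lemma 1(a) gives $dT^2(x)\,x>x$, so $\Lambda>1$.

The left eigenvector for $\mu$ has entries of opposite signs, as does $y-x$ for $y\in\Gamma\setminus\{x\}$. The modulus of their scalar product is thus comparable to $|y-x|$. Near $x$, the map $T^2$ multiplies this product by $\mu+o(1)$. Hence $x$ attracts exponentially along $\Gamma$ if $\mu<1$, in which case we call it a *saddle*. It repels along $\Gamma$ if $\mu>1$.

We now connect $\Lambda$ with observables. At generation $p$ the roots are at distance $b^p$, and their normalized correlation is $\exp[-(T^pu)_A]$. Forcing them into different states costs the reduced free energy $D((T^pu)_A)$, and a minimal cut between them has $q^p$ bonds. We define the correlation length and the interface tension by

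$$\xi^{-1}=\lim_{p\to\infty}b^{-p}(T^pu)_A,\qquad \gamma=\lim_{p\to\infty}q^{-p}D((T^pu)_A).$$

**Lemma 3.** These limits exist. Suppose that the critical orbit of $T^2$ converges to $x$, and put $\nu=\ln b/\ln\Lambda$. As $\beta\to\beta_c$ from below and from above, respectively,

$$\xi=(\beta_c-\beta)^{-\nu+o(1)},\qquad \gamma=(\beta-\beta_c)^{\nu\ln q/\ln b+o(1)}.$$

If $x$ is a saddle, the $o(1)$ corrections can be replaced by factors bounded away from $0$ and $\infty$.

*Proof.* We have $Tu=Ru+O(1)$ uniformly, and the stochastic matrices $(R/b)^p$ converge. So the first limit exists, and $\xi^{-1}\ge\min u-O(1)$.

The function $D(u)-D(bu)$ is bounded. Hence one step sends both $K_A$ and $\min K$ to $q\min K+O(1)$. So the second limit exists, and $\gamma\ge\min K-O(1)$.

Both limits are monotone in $u$, and $T$ multiplies them by $b$ and $q$. They are therefore bounded above and away from zero on compact subsets of $\mathcal P$ and $\mathcal F$, respectively.

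For $\beta<\beta_c$, set

$$\delta_p=T^{2p}u(\beta)-T^{2p}u(\beta_c)>0,\qquad e_p=|T^{2p}u(\beta_c)-x|.$$

Let $\ell$ be the positive left eigenvector of $dT^2(x)$. Near $x$,

$$\ell\cdot\delta_{p+1}=\Lambda^2\,[1+O(e_p+|\delta_p|)]\;\ell\cdot\delta_p.$$

Fix a small $\varepsilon$, and let $p_1$ be the first index with $\ell\cdot\delta_p>\varepsilon$. After a fixed number of steps, $\ell\cdot\delta_p$ grows geometrically until $p_1$. Hence $\sum_{p<p_1}|\delta_p|=O(1)$, and

$$2p_1\ln\Lambda=-\ln(\beta_c-\beta)+O\Big(1+\sum_{p<p_1}e_p\Big).$$

The error is $o(p_1)$ in general and $O(1)$ at a saddle. As $\beta\to\beta_c$, the points $T^{2p_1}u(\beta)$ accumulate on a compact set of points above $x$ and distinct from it. This set lies in $\mathcal P$, so $\xi$ is comparable to $b^{2p_1}$. The same argument below $x$ gives $\gamma$. ∎

## 3. Irrelevant fluctuations

We call a rule *globally irrelevant* if the critical orbit converges to the uniform fixed point for every $J_A/J_B$. To decide this, we need all the fixed points of $\tau^2$. We begin with negative $\lambda$.

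**Lemma 4.** If $\lambda<0$, every two-cycle of $T$ is a saddle.

*Proof.* Write the cycle as $u,u'$, with $u_A<u^*<u_B$ and $u'_B<u^*<u'_A$. Put $s=Ru'$ and $s'=Ru$, so that $u_a=F(s_a)$ and $u'_a=F(s'_a)$. The positive vectors

$$\delta=(u'_A-u_A,\;u_B-u'_B),\qquad v=(s'_A-s_A,\;s_B-s'_B)$$

satisfy

$$\delta=Wv,\qquad W=\frac1{b|\lambda|}\begin{pmatrix}b-n&m\\ n&b-m\end{pmatrix}.$$

Here $W$ is $-R^{-1}$ conjugated by $\operatorname{diag}(1,-1)$.

Let $G=\operatorname{diag}f(s_a)$, $G'=\operatorname{diag}f(s'_a)$, and $g=(GG')^{1/2}=\operatorname{diag}(g_A,g_B)$. Since $dT^2(u)=GRG'R$, the nonnegative matrices

$$M_1=WG'^{-1}WG^{-1},\qquad M_2=WG^{-1}WG'^{-1}$$

both have spectral radius $1/\mu$. Expanding matrix powers over paths and applying the Cauchy–Schwarz inequality gives

$$\big[(Wg^{-1})^{2p}\big]_{ac}\le\sqrt{[M_1^p]_{ac}\,[M_2^p]_{ac}}.$$

It is therefore enough to show that $Wg^{-1}$ has spectral radius greater than $1$. By Lemma 1(c),

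$$g_a<\operatorname{sh}\delta_a/\operatorname{sh}v_a.\tag{3}$$

*Case $\lambda\le-2$.* The row sums of $W$ are at most $1$. Since $\operatorname{sh}$ is convex and vanishes at $0$,

$$Wg^{-1}\operatorname{sh}\delta>W\operatorname{sh}v\ge\operatorname{sh}(Wv)=\operatorname{sh}\delta.$$

This proves the claim.

*Case $\lambda=-1$.* Write $R=\begin{pmatrix}k&j+1\\k+1&j\end{pmatrix}$, where $k\ge j\ge0$ and $b=j+k+1$. The cycle equations give

$$s_B-s_A=u'_A-u'_B,\qquad s'_A-s'_B=u_B-u_A.\tag{4}$$

Apply Lemma 1(c) to the pairs $(s_A,s_B)$ and $(s'_A,s'_B)$ and multiply. By (4) the right sides cancel, so

$$g_Ag_B<1.\tag{5}$$

The cycle equations also give

$$(s_A-s'_B)+(u_A-u'_B)=k\delta_A-j\delta_B=(s_B-s'_A)+(u_B-u'_A).$$

Since $F$ is increasing, the four differences in parentheses all have the sign of $k\delta_A-j\delta_B$. So does $\delta_B-\delta_A=(u_A-u'_B)+(u_B-u'_A)$. This sign cannot be negative, because $\delta_A>\delta_B$ implies $k\delta_A\ge j\delta_B$. Hence

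$$s'_B\le s_A<s'_A\le s_B,\qquad v_A\le v_B.$$

Apply Lemma 1(d) to these four points. By (4) the denominator is unchanged, so

$$\operatorname{sh}\delta_A\operatorname{sh}\delta_B\ge\operatorname{sh}v_A\operatorname{sh}v_B.$$

Equation (4) also gives $\delta_A+\delta_B=v_A+v_B$. At a fixed sum, such a product strictly decreases with the distance between its arguments. Thus $|\delta_B-\delta_A|\le v_B-v_A$, and $\delta_B\le v_B$. By (3), $g_B<1$. Together with (5), this yields

$$\frac j{g_A}+\frac k{g_B}+\frac1{g_Ag_B}
=j\Big(\frac1{g_A}+\frac1{g_B}\Big)+\frac{k-j}{g_B}+\frac1{g_Ag_B}>2j+(k-j)+1=b.$$

The left side equals $b\,[1-\det(I-Wg^{-1})]$. The determinant is therefore negative, and $Wg^{-1}$ has an eigenvalue greater than $1$. ∎

For $\lambda>0$ the map $\tau$ is increasing, so there are no two-cycles. The fixed points are governed by the inequality

$$F(s+\lambda t)-F(s)<t,\qquad t=\frac{s-bF(s)}m,\qquad 0<s<s^*.\tag{6}$$

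In the next lemma we drop the convention $m\le n$, so that exchanging the letters also covers $z<0$.

**Lemma 5.** Let $\lambda>0$. The fixed points with $z>0$ are as follows.

(a) If $C\lambda>1$, or if $C\lambda=1$ and $m<n$, there is exactly one, and it is a saddle.

(b) If $C\lambda\le1$ and $m\ge n$, there is none.

(c) If $C\lambda<1$ and $m<n$, there are at most two. There are two exactly when the strict reverse of (6) holds for some $s$. Then one is a saddle and the other has $\mu>1$.

In all cases, there is none exactly when (6) holds for all $s$.

*Proof.* Let $H=F^{-1}$, $h(u)=bu-H(u)$ and $u_0=F(s_0)\in(0,\infty]$. We have

$$h'=b-1/f,\qquad h''=N/f^2,\qquad h'''=(N'-2N^2)/f^3.$$

By Lemma 1(b), $h''>0>h'''$ below $u_0$, while $h''\le0$ and $h'>b-1$ from $u_0$ on. Also $h(0)=h(u^*)=0$. So $h$ has a single minimum, at some $u_1<\min(u^*,u_0)$.

Let $P(y)$ be the derivative of the inverse of $h$ on $(u_1,\infty)$, and put $y_0=h(u_0)$. From $P'=-h''/h'^3$ and $P''=(3h''^2-h'h''')/h'^5$ we get

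$$P'<0<P''\quad(y<y_0),\qquad P'\ge0,\ \ P<\frac1{b-1}\quad(y\ge y_0).\tag{7}$$

*Reduction to one equation.* The fixed-point equations are

$$h(u_A)=-mt,\qquad h(u_B)=nt,\qquad t=u_B-u_A.$$

For $r=u^*-u_A\in(0,u^*)$, use the first two to define $t>0$ and $u_B>u^*$. The fixed points are then the zeros of $\Theta=u_B-u_A-t$. This function tends to $0$ as $r\to0$ and to $u^*$ as $r\to u^*$.

With $s=H(u_A)$, the inequality $\Theta>0$ reads $h(u_A+t)<nt$, which is (6). This proves the last assertion.

At a zero, with $h'_a=h'(u_a)$ and $f_a=f(H(u_a))$, we compute

$$\det(I-dT)=f_Af_B\,(h'_Ah'_B-nh'_A-mh'_B)=-m f_Af_Bh'_B\,\frac{d\Theta}{dr}.$$

The determinant also equals $(1-\Lambda)(1-\sqrt\mu)$. So $1-\mu$ has the sign of $d\Theta/dr$. Call a zero *rising* if $d\Theta/dr>0$. Two consecutive zeros cannot both be rising.

*The range $u_A\le u_1$.* Here $h'_A\le0$, and

$$d\Theta/dr=1+[nP(nt)-1]\,h'_A/m.$$

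At a zero, $n$ times the mean of $P$ on $[0,nt]$ equals $(u_B-u^*)/t<1$. If $nt<y_0$, then $P$ decreases on this interval, so $nP(nt)<1$. Otherwise (7) and $n\le b-1$ give the same bound. All zeros in this range are therefore rising.

*The range $u_A>u_1$.* Here $dt/dr>0$, and

$$\Theta_t=nP(nt)+mP(-mt)-1,\qquad \Theta_{tt}=n^2P'(nt)-m^2P'(-mt).$$

Since $P(0)=1/(b-1/C)$, the initial slope $\Theta_t(0)$ has the sign of $1-C\lambda$.

If $y_0\le0$, then $C>1$ and we are in case (a). By (7) and $m+n\le b-1$, we have $\Theta_t<0$ while $-mt\ge y_0$. Afterwards $\Theta_{tt}>0$.

If $y_0>0$, then $\Theta_{tt}$ strictly increases while $nt<y_0$ and is positive afterwards. Its initial value has the sign of $m-n$. So $\Theta_t$ is strictly increasing if $m\ge n$. If $m<n$, it strictly decreases and then strictly increases.

*Counting.* In case (a), $\Theta$ starts negative, and $\Theta_t$ stays positive once it becomes positive. All zeros are rising, so there is exactly one.

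In case (b), $\Theta>0$ for $u_A>u_1$. A first zero could not be rising, so there is none.

In case (c), $\Theta$ starts positive. The set where $\Theta_t\le0$ is a possibly empty interval on which $\Theta$ strictly decreases. Hence the first zero, if there is one, is the only zero that is not rising. If the slope there is negative, exactly one rising zero follows. If the slope vanishes, the zero is the right endpoint of that interval, and $\Theta$ is positive afterwards. ∎

**Theorem 1.** A rule with $\lambda\le0$ is globally irrelevant if and only if $C|\lambda|\le1$. A rule with $\lambda>0$ and $m\le n$ is globally irrelevant if and only if (6) holds for all $s\in(0,s^*)$. The latter condition implies $C\lambda\le1$, and is equivalent to it when $m=n$.

*Proof.* The case $\lambda=0$ follows from Lemma 2. For $\lambda>0$, apply Lemma 5 to both signs of $z$. If (6) always holds, part (a) forces $C\lambda\le1$, and part (b) then excludes fixed points with $z<0$.

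Let $\lambda<0$. By Lemma 4, every positive fixed point of the increasing map $\tau^2$ is attracting. There is therefore at most one, say $z_1$.

- If $z_1$ exists, then $\tau^2(z)>z$ on $(0,z_1)$, which forces $C|\lambda|\ge1$.
- If it does not, then $\tau^2(z)<z$ for all $z>0$. This forces $C|\lambda|\le1$, and all orbits converge to $0$.

It remains to exclude a two-cycle when $C|\lambda|=1$. Increase $b$ and $n$ by the same small real amount, keeping $m$ and $\lambda$ fixed. The proofs of Lemmas 2 and 4 apply unchanged to this real matrix. The change lowers $s^*$. Since $C\le1$, Lemma 1(b) gives $s^*<s_0$, so $C$ strictly decreases. A saddle two-cycle would persist by the implicit function theorem, which contradicts the first alternative. ∎

## 4. Relevant fluctuations

The same lemmas describe all the other rules.

**Theorem 2.** If a rule with $m\le n$ is not globally irrelevant, exactly one of the following holds.

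(a) $C\lambda<-1$. There is a unique two-cycle. It is a saddle and attracts every critical point with $J_A\ne J_B$.

(b) $C\lambda>1$. There are exactly two nonuniform fixed points, both saddles. One attracts all critical points with $J_A>J_B$, and the other all those with $J_A<J_B$.

(c) $0<C\lambda\le1$ and $m<n$. There is a finite threshold $r_c\ge1$, with $r_c=1$ exactly when $C\lambda=1$. Critical points with $J_A/J_B<r_c$ flow to the uniform fixed point. Those with $J_A/J_B>r_c$ all flow to a single nonuniform fixed point.

*Proof.* Part (a) follows from the two alternatives in the proof of Theorem 1. Part (b), and part (c) with $C\lambda=1$, follow from Lemma 5(a,b) and the monotonicity of $\tau$.

For $0<C\lambda<1$, Lemma 5 gives no negative fixed point and one or two positive ones, $z_1\le z_2$. We have $\tau(z)<z$ for small and for large positive $z$. If $z_1<z_2$, both have $\mu\ne1$, so $\tau(z)>z$ between them. Thus points $z<z_1$ converge to $0$, and points $z>z_1$ converge to $z_2$. The threshold $r_c$ is the coupling ratio at $z_1$. ∎

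Case (c) is invisible to the linear criterion. It already occurs for the Ising model with two branches, and it covers a wide range of wandering exponents for long rules.

**Theorem 3.** (a) For $Q=q=2$, the rule

$$A\to A^5B,\qquad B\to A^2B^4$$

has $0<C\lambda<1$ but is not globally irrelevant.

(b) Fix $q$ and $Q$. Let $\lambda_b$ be the least positive $\lambda$ among the rules of length $b$ that are not globally irrelevant. As $b\to\infty$,

$$\lambda_b\sim q\,(q-1)^{1/q-1}\,b^{1/q},\qquad\text{whereas}\qquad 1/C\sim b/q.\tag{8}$$

*Proof.* (a) Here $F(s)=\ln\cosh s$, $b=6$, $m=1$ and $\lambda=3$. Strict concavity of $\tanh$ gives $sf<2F$. So $\Lambda_0<2$ and $C\lambda<1$.

For $0\le s\le1$, integration of the standard bounds on $\tanh s$ gives

$$\frac{s^2}2-\frac{s^4}{12}\le F(s)\le\frac{s^2}2-\frac{s^4}{12}+\frac{s^6}{45}.$$

Hence $F(0.28)<0.0387$ and $F(0.42)>0.0856$. At $s=0.28$ we have $t>0.0478$, so $s<s^*$ and $3t>0.14$. By convexity,

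$$\frac{F(s+3t)-F(s)}{t}>3\cdot\frac{0.0856-0.0387}{0.14}=1.005.$$

This violates (6).

(b) Put $\kappa=Q^{1-q}$. From $F(s)\sim\kappa s^q$ we obtain $s^*\sim(\kappa b)^{-1/(q-1)}$ and $\Lambda_0\to q$. The latter is the second relation in (8). We also obtain

$$t_b:=\max_{0<s<s^*}[s-bF(s)]\sim(1-1/q)\,(q\kappa b)^{-1/(q-1)}.$$

Let $L=q(q-1)^{1/q-1}b^{1/q}$. Then $Lt_b\to0$, $s^*=o(Lt_b)$ and $F(s^*)=o(t_b)$. For fixed $\theta>0$,

$$F(s^*+\theta Lt_b)\sim F(\theta Lt_b)\sim\theta^q\,t_b.$$

Suppose that $0<\lambda\le\theta L$ with $\theta<1$. In (6) we have $t\le t_b$. Convexity of $F$ near $0$ gives, for large $b$,

$$\frac{F(s+\lambda t)-F(s)}t\le\frac{F(s^*+\theta Lt_b)}{t_b}<1.$$

So all such rules are globally irrelevant.

Now suppose that $\theta L\le\lambda\le b-2$ with $\theta>1$. Take $m=1$ and $n=b-1-\lambda$, and choose $s$ with $t=t_b$. For large $b$,

$$F(s+\lambda t)-F(s)\ge F(\theta Lt_b)-F(s^*)>t_b,$$

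so (6) fails. ∎

Finally, we compare the exponent $\nu$ of Lemma 3 with its uniform value.

**Theorem 4.** (a) For $Q=2$, every nonuniform fixed point or two-cycle has $\nu>\nu_0$.

(b) Fix $Q>2$ and $q\ge2$. For all large $k$, the rule $A\to A^kB^{2k}$, $B\to A^{3k}$ satisfies (2), and $\nu<\nu_0$ for all $J_A\ne J_B$.

*Proof.* Define a constant $c$ and a function $Z$ by

$$s^*+bc=\frac{\Lambda_0-1}{N(s^*)},\qquad Z(s)=f(s)(s+bc)-\Lambda_0\,[F(s)+c].$$

Then $Z(s^*)=0$, and

$$Z'=fN\Big[s+bc-\frac{\Lambda_0-1}{N}\Big].\tag{9}$$

With $\mathbf 1=(1,1)$, we also have

$$\big[dT(u)(u+c\mathbf1)-\Lambda_0(Tu+c\mathbf1)\big]_a=Z\big((Ru)_a\big).\tag{10}$$

(a) We first show that $1/N$ is strictly convex. For $Q=2$ we have $V=\sinh$ and $f=q\sinh K/\sinh qK<1$, where $K=D(s)$. Thus $N>0$, by Lemma 1(b). Put $Y=1-f^2$ and $S=\sinh^2K=\sinh^{-2}s$. Equation (1) gives

$$N'=-Y-N\coth s,\qquad N^2+2N\coth s+Y=(q^2-1)S.$$

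The Chebyshev polynomial expressing $\cosh2qK$ in terms of $\cosh2K=1+2S$ has nonnegative Taylor coefficients at $1$. Its expansion to second order gives $f^{-2}\ge1+(q^2-1)S/3$. Hence $2f^2N\le3Y$, and

$$N^3(1/N)''=2N'^2-NN''=2Y^2+N^2+N\,(3Y\coth s-2f^2N)>0.$$

Since $1/N$ is strictly convex and vanishes at $0$, the product $sN$ strictly decreases. Integrating $(sf)'=(1+sN)f$ over $(0,s^*)$ gives $\Lambda_0>1+s^*N(s^*)$. Therefore $c>0$.

The bracket in (9) is now strictly concave, positive at $0$, and zero at $s^*$. So $Z(s)<0$ for $s\ne s^*$. Applying (10) twice at a nonuniform fixed point $u$ of $T^2$ gives

$$dT^2(u)(u+c\mathbf1)<\Lambda_0^2\,(u+c\mathbf1).$$

As $u+c\mathbf1$ is positive, $\Lambda<\Lambda_0$.

(b) Here $b=3k$ and $C|\lambda|=2\Lambda_0/3\to2q/3>1$, so Theorem 2(a) applies. Expansion of (1) gives

$$\frac1N=\frac s{q-1}-\frac{(Q-2)(q+1)}{2Q(q-1)^2}\,s^2+O(s^3).$$

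Thus $1/N$, which is analytic at $0$, is positive and strictly concave on a fixed interval $(0,\bar s)$.

We next bound the cycle. With $\varphi(w)=F(kw)$, each point $u$ of the cycle satisfies

$$\min u\ge\varphi(\varphi(\max u)).$$

Since $\varphi(\varphi(9u^*))>u^*$, we have $\max u<9u^*$. Since $\max u>u^*$, we also have

$$\min u\ge\varphi(\varphi(u^*))\sim3^{-q-q^2}u^*.$$

All arguments $(Ru)_a$ are below $9s^*$, so they lie in $(0,\bar s)$ for large $k$.

Concavity reverses the inequalities of part (a). It gives $c<0$, and $Z>0$ on $(0,\bar s)\setminus\{s^*\}$. Moreover,

$$\frac c{u^*}=\frac{\Lambda_0-1}{s^*N(s^*)}-1\longrightarrow0,$$

so $u+c\mathbf1$ is still positive on the cycle. Equation (10) now gives $\Lambda>\Lambda_0$. ∎

## 5. Conclusions

Every model considered here has a single critical temperature. The limit of its critical orbit, for $J_A\ne J_B$, is given in the table.

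| Condition | Limit of the critical orbit |
|---|---|
| $C\lambda<-1$ | the unique two-cycle |
| $-1\le C\lambda\le0$ | the uniform fixed point |
| $0<C\lambda\le1$, and (6) always holds | the uniform fixed point |
| $0<C\lambda\le1$, and (6) fails somewhere | uniform below a threshold of $J_A/J_B$, nonuniform above it |
| $C\lambda>1$ | one of two fixed points, selected by the sign of $J_A-J_B$ |

The rules $A\to A^kB^l$, $B\to A^{k+l}$ of [2] have $\lambda=-l$. For them the criterion proposed there is exact at all coupling ratios, and the marginal case is irrelevant.

The criterion can fail only if $\lambda>0$ and the rarer letter carries the weaker coupling. By (8), such failures begin at $\omega=1/q+o(1)$ for long rules, although Luck's threshold is $1-o(1)$. For the Ising model, Theorem 4(a) shows that every such failure changes $\nu$. For Potts models, Theorem 4(b) gives $\nu<\nu_0<1/(1-\omega)$, so relevant fluctuations can move the exponent further from Luck's stability bound.

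Our statements about exponents concern the correlation length and the interface tension. Hyperscaling would give the specific-heat exponent $\alpha=2-\ln(qb)/\ln\Lambda$, as in [5], but we have not proved that the corresponding free-energy amplitude is nonzero. We have also not determined the sign of $\nu-\nu_0$ for every Potts rule, nor classified rules with more than two letters.
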